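# Which Brownian motors move? The ratchet principle for analytic potentials, and a smooth counterexample

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ratchet principle asserts that a particle switching between periodic potentials acquires a nonzero velocity unless a symmetry forbids it. We prove this in one dimension for real-analytic data and determine all the exceptions. The classification covers two-state motors with position-dependent rates, motors with any number of states and reversible constant rates, and thermal run-and-tumble particles. In each case, either the velocity is nonzero for almost every parameter value, or the whole large-deviation Hamiltonian is even. The classification fails for smooth data: we give an explicit $C^\infty$ potential that has none of the listed symmetries and has zero velocity at every temperature and every switching rate.

## 1. Introduction

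### 1.1 The model

Consider the process $(X_t,I_t)$ on $\mathbb R\times\{1,\dots,n\}$ with generator
$$(Lf)_i=Tf_i''+b_if_i'+\sum_j r_{ij}(x)(f_j-f_i).$$
Here $T>0$ is the temperature, and the coefficients are smooth and $1$-periodic. The rates are positive in both directions along the edges of a connected graph, and zero otherwise. For a *motor*, $b_i=-\psi_i'$ with periodic potentials $\psi_i$.

We use the following standard facts; see [CM, DK, PS]. Modulo $1$, the process has a unique invariant probability measure. Its density $\rho$ is smooth and positive and spans $\ker L^*$. On periodic functions, $L_p=e^{-px}Le^{px}$ has a simple real eigenvalue $\mathcal H(p)$ of largest real part, and
$$v:=\lim_{t\to\infty}X_t/t=\sum_i\int_0^1b_i\rho_i\,dx=\mathcal H'(0).$$
By perturbation theory for a simple eigenvalue, $v$ is real-analytic in all parameters used below.

Peletier and Schlottke [PS] proved that $\varepsilon X_{t/\varepsilon}$ satisfies a pathwise large deviation principle whose Lagrangian is the Legendre transform of $\mathcal H$. Della Corte and Kraaij [DK] extended this to locally periodic coefficients. These theorems express $v$ through a cell problem, but do not decide whether the motor moves. Peletier and Schlottke call the origin of directionality "a central challenge" and write: "We do not find general sufficient conditions for transport."

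The expected answer is known as Curie's principle or the ratchet principle [R2, MRT]: transport occurs, apart from fine-tuned parameters, whenever no symmetry forbids it. To turn this into a theorem one needs the complete list of obstructions, and several hidden ones have been discovered [KS, R1, CR, MRT].

### 1.2 Previous results

The following conditions on the potentials are known to prevent transport.

* **(E)** *Equal forces:* $b_1=\dots=b_n$.
* **(R)** *Reflection:* for some $c$, $\psi_i(c-x)=\psi_i(x)$ for all $i$.
* **(G)** *Glide symmetry, or supersymmetry:* for some $c$, each $\psi_i(x+c)+\psi_i(x)$ is constant.

For (R) the rates must share the reflection. For (G) we take them constant and *reversible*, meaning $\pi_ir_{ij}=\pi_jr_{ji}$ for some positive vector $\pi$. Constant two-state rates are always reversible; this does not put the motor in equilibrium. Condition (G) was found by Kanada and Sasaki [KS] and developed in [R1, CR]. Note that "(R) or (G)" says that some isometry $\tau$ of the circle *reverses* all the forces: $b_i\circ\tau=-b_i$.

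In the other direction, transport has been proved for particular shapes or asymptotic regimes [CHK, HKM, PeS, V]. The most general result I know is due to Collet and Martínez [CM]: for two states and fixed constant rates, $v\ne0$ on an open dense set of mean-zero $C^1$ forces. It gives no criterion for a given pair of potentials.

### 1.3 Results

Write the two rates of a two-state motor as
$$r_{12}=k_1e^{\theta_1\varphi_1(x)},\qquad r_{21}=k_2e^{\theta_2\varphi_2(x)}.$$
The periodic functions $\psi_i,\varphi_i$ are fixed. The parameters are $T,k_1,k_2>0$ and the modulation depths $\theta_1,\theta_2\in\mathbb R$.

**Theorem 1 (two-state motors).** *Let $\psi_1,\psi_2,\varphi_1,\varphi_2$ be real-analytic. The following are equivalent.*

*(a) $v=0$ on a set of parameters of positive Lebesgue measure.*

*(b) $\mathcal H$ is even for all parameters.*

*(c) Either (E) holds; or (R) holds with $\varphi_i(c-x)=\varphi_i(x)$ for $i=1,2$ and the same $c$; or (G) holds and $\varphi_1,\varphi_2$ are constant.*

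For constant rates the only parameters are $T,k_1,k_2$. For example, take the flashing ratchet $\psi_2=0$, $\psi_1=\sum_{m\neq0}c_me^{2\pi imx}$. It moves for almost every $(T,k_1,k_2)$ with exactly two exceptions: some translate of $\psi_1$ has real Fourier coefficients, or all $m$ with $c_m\ne0$ have the same $2$-adic valuation.

**Theorem 2 (any number of states).** *Fix a connected graph on $n\ge2$ states and real-analytic $\psi_1,\dots,\psi_n$. The following are equivalent.*

*(a) $v=0$ for all $T$ and all reversible constant rates.*

*(b) $\mathcal H$ is even for all these parameters.*

*(c) One of (E), (R), (G) holds.*

*If (c) fails, then for any smooth periodic profiles $\varphi_{ij}$, the motor with rates $k_{ij}e^{\theta_{ij}\varphi_{ij}}$ has $v\neq0$ for almost every $(T,k,\theta)$.*

The *rocking ratchet*, or thermal run-and-tumble particle, has $n=2$, forces $b_{1,2}=-\psi'\pm\alpha$ and rates $r_{12}=r_{21}=k$. Its parameters are $T,k,\alpha>0$.

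**Theorem 3 (rocking ratchets).** *If $\psi$ satisfies (R) or (G), then $\mathcal H$ is even for all parameters. For every other real-analytic periodic $\psi$, $v\ne0$ for almost every $(T,k,\alpha)$.*

**Theorem 4 (smooth counterexample).** *There is a periodic $\psi\in C^\infty$ satisfying neither (R) nor (G) for which $v=0$ in both of the following models:*

* *the motor with potentials $a_1\psi,a_2\psi$, for all real $a_1,a_2$, all $T$ and all constant rates;*
* *the rocking ratchet, for all $T,k,\alpha$.*

What is new is the completeness of the lists in Theorems 1–3, and Theorem 4. The theorems do not locate the exceptional null set of parameters, which contains the familiar current reversals [R2].

**Method.** Zero velocity is equivalent to $\operatorname{tr}M=\operatorname{tr}M^{-1}$ for a $3\times3$ monodromy matrix $M$. We continue one rate into the complex plane and let $T\to0$. Each trace then factors into reciprocal Gamma functions, attached to finitely many points of the circle. Common zeros force two such points to carry proportional local invariants, and from these we reconstruct an isometry.

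The local reduction to Weber's equation is classical in Landau–Zener and turning point theory [W]. We prove the version we need. Recovering analytic data from semiclassical normal forms is an idea from inverse spectral theory; see for example [GU].

## 2. Two elementary reductions

**Lemma 5.** *The conditions listed in Theorems 1–3 imply that $\mathcal H$ is even.*

*Proof.* Under (E), $\mathcal H$ is the Hamiltonian of a single diffusion. For that diffusion, $L_p$ and $L_{-p}$ are adjoint in $L^2(e^{-\psi_1/T}dx)$.

Under (R), the reflection conjugates $L_p$ to $L_{-p}$.

Under (G), let $Q$ be the constant rate matrix. For real $p\ne0$, the operator $\partial_p:=\partial_x+p$ is invertible on smooth periodic functions, and
$$\partial_pL_p\partial_p^{-1}=T\partial_p^2+\partial_p\circ b+Q,\qquad b=\operatorname{diag}(b_i).$$
Its adjoint in $L^2(dx\otimes\pi)$ is $T\partial_{-p}^2-b\,\partial_{-p}+Q$. Translation by $c$ conjugates this to $L_{-p}$.

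For the rocking ratchet, also exchange the two states in the last two arguments. ∎

Now let $n=2$ and $\int_0^1(b_1+b_2)=0$. Put $h=T$, $R_1=Tr_{12}$ and $R_2=Tr_{21}$. Let $M$ be the transfer matrix over one period of
$$hY'=\begin{pmatrix}b_1&0&1\\0&b_2&1\\R_1&R_2&0\end{pmatrix}Y.\tag{1}$$

**Lemma 6.** *$v=0$ if and only if $\operatorname{tr}M=\operatorname{tr}M^{-1}$.*

*Proof.* In terms of the fluxes $j_i=b_i\rho_i-T\rho_i'$, the equation $L^*\rho=0$ reads
$$j_1'=-j_2'=r_{21}\rho_2-r_{12}\rho_1.$$
So $j_1+j_2$ is constant, and integration shows that the constant is $v$. If $v=0$, then $(\rho_1,-\rho_2,-j_1)$ is a periodic solution of (1).

Conversely, a nonzero periodic solution of (1) gives a nonzero element of $\ker L^*$ with zero total flux. It is a multiple of $\rho$, so $v=0$.

Finally, $\det M=1$, so $\det(I-M)=\operatorname{tr}M^{-1}-\operatorname{tr}M$. ∎

## 3. Proof of Theorem 4

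On $(0,1)$ define two tiles
$$w_+(x)=\exp\Big(x-\frac1{x(1-x)}\Big),\qquad w_-(x)=w_+(1-x).$$
Place them on consecutive unit intervals, repeating the pattern
$$+\ \ --\ \ +++\ \ -\ \ ++\ \ ---\,.$$
This defines a smooth $\psi\ge0$ of period $12$ with zero set $\mathbb Z$. Lemma 6 holds for any period, and rescaling gives period $1$.

A reflection preserving $\psi$ would map tiles to tiles. Since $w_+\neq w_-$, it would reverse the cyclic sequence of run lengths $1,2,3,1,2,3$, which differs from its reversal. A glide symmetry would exchange minima and maxima. But $\psi''=0$ at the minima, while $\psi''<0$ at the maxima because $(\log w_+)''<0$. So (R) and (G) both fail.

Let $P$ be the transfer matrix of (1) across a $+$ tile. Set
$$\Sigma=\operatorname{diag}(1,1,-1)\ \text{ for the motor},\qquad \Sigma=\begin{pmatrix}0&-1&0\\-1&0&0\\0&0&1\end{pmatrix}\ \text{ for the rocking ratchet}.$$
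If $Y$ solves (1) on a $+$ tile, then $\Sigma Y(1-x)$ solves it on a $-$ tile. Hence a $-$ tile has transfer matrix $\Sigma P^{-1}\Sigma$.

Put $F(m_1,\dots,m_6)=\operatorname{tr}(\Sigma P^{m_1}\cdots\Sigma P^{m_6})$. This is invariant under cyclic shifts of its arguments. It is also invariant under reversal. Indeed, in both models $\Sigma=I+\xi\ell$ for a column $\xi$ and a row $\ell$. Expanding gives $\operatorname{tr}P^{m_1+\dots+m_6}$ plus one term for each way of cutting the cyclic sequence into arcs. That term is the product of the scalars $\ell P^{s}\xi$, where $s$ runs over the sums along the arcs. Reversal permutes these terms.

Reversing and then shifting cyclically, we obtain
$$\operatorname{tr}M^{-1}=F(-1,2,-3,1,-2,3)=F(3,-2,1,-3,2,-1)=F(-3,2,-1,3,-2,1)=\operatorname{tr}M.$$
Lemma 6 gives $v=0$. ∎

## 4. Matching of eigenvalue crossings

Consider a system
$$hY'=\mathcal AY,\qquad \mathcal A=\mathcal A_0(x)+h\zeta\mathcal A_1(x),\qquad\zeta\in\mathbb C,\tag{2}$$
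with real-analytic periodic $3\times3$ coefficients and monodromy matrix $M(\zeta,h)$. We assume:

**(H)** The eigenvalues of $\mathcal A_0$ are three real-valued analytic periodic functions. They are distinct except at finitely many points of the circle, called *crossings*. At a crossing exactly two eigenvalues agree, their derivatives differ, and their eigenspace is one-dimensional.

A crossing is *upper* if the third eigenvalue is smaller than the other two, and *lower* otherwise. At each crossing $x_0$, mark one of the two crossing eigenvalues as $\lambda$ and call the other $\hat\lambda$. Put $\epsilon=\operatorname{sgn}(\lambda-\hat\lambda)'(x_0)$.

### 4.1 The index of a crossing

On a small complex disc around $x_0$, the matrix $\mathcal A_0-\lambda$ has constant rank two. So $\lambda$ has a nowhere-zero holomorphic eigenvector $y_0$ there. On the punctured disc $\lambda$ is simple, and we can solve
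$$hy'+\sigma y=\mathcal Ay,\qquad y=y_0+hy_1+\cdots,\qquad\sigma=\lambda+h\sigma_1+\cdots\tag{3}$$
in formal power series. Let $\ell$ be the left eigenvector with $\ell y_0=1$. The normalisation $\ell y=1$ determines the coefficients recursively, and they are polynomials in $\zeta$. Define the *index* of the crossing by
$$\nu(\zeta,h)=h^{-1}\operatorname{Res}_{x_0}\sigma\,dx=\sum_{k\ge0}h^k\nu_k(\zeta).$$

A different choice of $y_0$ or of normalisation multiplies $y$ by a series $f=f_0+hf_1+\cdots$, with $f_0$ holomorphic and zero-free on the whole disc. This changes $\sigma$ by $-hf'/f$, which has no residue. So the index is well defined. It is therefore invariant under holomorphic changes of variable, and under gauge transformations that are holomorphic in $(x,h)$ and invertible at $h=0$.

### 4.2 Asymptotics of the trace

**Proposition 7.** *Assume (H). Fix an integer $K\ge1$ and a bounded disc in the $\zeta$-plane. Uniformly on this disc, as $h\downarrow0$,*
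$$\operatorname{tr}M=\Omega(\zeta,h)\Bigg[\prod_{\text{upper crossings}}\frac1{\Gamma\big(\epsilon\nu+\frac{1+\epsilon}2\big)}+O(h^K)\Bigg].\tag{4}$$
*Here each index is truncated after order $h^K$. The function $\Omega$ is holomorphic and zero-free in $\zeta$, and $h\log|\Omega|\to\int_0^1\lambda_{\max}\,dx$.*

*Proof.* Let $N$ be large. Exponents denoted by $C$ will not depend on $N$.

**Step 1: normal form at an upper crossing.** Define an increasing analytic coordinate $t$ by $t^2/2=\epsilon\int_{x_0}^x(\lambda-\hat\lambda)$. In this coordinate, the two crossing eigenvalues of the leading matrix differ by $\epsilon t$. Split off the third eigenvalue and choose a cyclic basis in the remaining block. The leading matrix becomes
$$\mathsf B=\mu(t)\Pi_1+\mathsf C+\mu_3(t)\Pi_2,\qquad\mathsf C=\begin{pmatrix}0&1&0\\t^2/4&0&0\\0&0&0\end{pmatrix}.$$
Here $\Pi_1=\operatorname{diag}(1,1,0)$, $\Pi_2=I-\Pi_1$, and $\mu_3<\mu$ for small real $t$.

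For every $t$ in a small disc, including $t=0$, the centraliser of $\mathsf B$ is spanned by $\Pi_1,\Pi_2,\mathsf C$. Hence $[\mathsf B,\cdot\,]$ has constant rank. Any holomorphic matrix that is trace-orthogonal to these three is therefore of the form $[\mathsf B,\mathsf Z]$ with $\mathsf Z$ holomorphic.

We claim that a gauge transformation, holomorphic in $(t,\zeta,h)$ and invertible at $h=0$, brings the matrix of the system to
$$\mathsf B+haE_{21}+O(h^{N+1}),\qquad a=\sum_{k<N}a_k(\zeta)h^k.\tag{5}$$
Here $E_{21}$ is a matrix unit and $a$ does not depend on $t$.

Suppose inductively that the remainder is $h^k\mathsf G+O(h^{k+1})$, starting from $k=1$ and $a=0$. Apply the gauge $\exp(h^{k-1}\mathsf X)$, where $\mathsf X=s_1\Pi_1+s_2\Pi_2+s_3\mathsf C$ with scalar functions $s_i$. For $\mathsf K\in\{\Pi_1,\Pi_2,\mathsf C\}$, this decreases $\operatorname{tr}(\mathsf{KG})$ by $\operatorname{tr}(\mathsf{KX}')$. Indeed, all other contributions to $\mathsf G$ are commutators with $\mathsf X$, and $\mathsf X$ commutes with $\mathsf K$. The three values of $\operatorname{tr}(\mathsf{KX}')$ are
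$$2s_1',\qquad s_2',\qquad \tfrac t2(ts_3)'.$$
So we can choose holomorphic $s_i$ such that the new $\mathsf G$ has $\operatorname{tr}(\Pi_1\mathsf G)=\operatorname{tr}(\Pi_2\mathsf G)=0$ and $\operatorname{tr}(\mathsf{CG})$ equal to a constant $a_{k-1}(\zeta)$. Since $\operatorname{tr}(\mathsf CE_{21})=1$, we have $\mathsf G-a_{k-1}E_{21}=-[\mathsf B,\mathsf Z]$ for some holomorphic $\mathsf Z$. The gauge $I+h^k\mathsf Z$ completes the induction.

Drop the remainder in (5) and remove the scalar factor $\exp(h^{-1}\int\mu)$. The first two components are then $(w,hw_t)$, where
$$h^2w_{tt}=(t^2/4+ha)w.$$
The Riccati equation $hp'+p^2=t^2/4+ha$ has the formal solution
$$p=\frac{\epsilon t}2+\frac{h(\epsilon a-\frac12)}t+\text{terms in }t^{-3},t^{-5},\dots$$
By invariance of the index, $\nu=\epsilon a-\frac12+O(h^N)$. Equivalently,
$$a+\tfrac12=\epsilon\nu+\tfrac{1+\epsilon}2+O(h^N).\tag{6}$$

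**Step 2: transfer through an upper crossing.** Fix a small interval $I=[-t_0,t_0]$. Put $s=t/\sqrt h$ and $s_0=t_0/\sqrt h$. Then $w_{ss}=(s^2/4+a)w$, which is Weber's equation. Its standard solutions $U,V$ are entire in $a$ and satisfy [DLMF, §§12.2, 12.9]
$$U(a,-s)=-\sin(\pi a)\,U(a,s)+\frac{\pi}{\Gamma(\frac12+a)}V(a,s),$$
$$V(a,-s)=\frac{\cos(\pi a)}{\Gamma(\frac12-a)}U(a,s)+\sin(\pi a)\,V(a,s),$$
$$U(a,s)\sim s^{-a-1/2}e^{-s^2/4},\qquad V(a,s)\sim\sqrt{2/\pi}\,s^{a-1/2}e^{s^2/4}\qquad(s\to+\infty).$$
The asymptotics are locally uniform in $a$ and may be differentiated.

Consider the solutions $U(a,-s)/U(a,s_0)$ and $V(a,-s)/V(a,s_0)$. Their data $(w,hw_t)$ at $-t_0$ are $(1,t_0/2+o(1))$ and $(1,-t_0/2+o(1))$. At $t_0$, the data of the second are $O(1)$, and those of the first are
$$\frac{h^{-a}e^{t_0^2/2h}}{\Gamma(a+\frac12)}\Big[\sqrt{2\pi}\,t_0^{2a}\,(1,t_0/2)+o(1)\Big]+O(1).$$
The third component does not grow, because $\mu_3<\mu$.

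Write $S_I=\int_I\lambda_{\max}\,dx=\int_I(\mu+|t|/2)\,dt$. The truncated system thus has transfer matrix
$$e^{S_I/h}\big(\omega_I\,\xi_I\ell_I+\text{error}\big),\qquad\omega_I=\frac{h^{-a}}{\Gamma(a+\frac12)},\tag{7}$$
with an exponentially small error. The column $\xi_I$ and the row $\ell_I$ are holomorphic in $\zeta$. As $h\to0$, $\xi_I$ converges uniformly to a nonzero right eigenvector for $\lambda_{\max}$ at the right endpoint. Likewise, $\ell_I$ converges to a nonzero left eigenvector for $\lambda_{\max}$ at the left endpoint.

Next we restore the remainder. The vector $\big((1+s^2/4)^{1/2}w,\,w_s\big)$ solves a system in $s$ whose matrix has norm at most $|s|/2+C/(1+|s|)$. By Gronwall's inequality, the forward propagator of the truncated system over any subinterval $I'$ is $O(h^{-C}e^{S_{I'}/h})$. Duhamel's formula then gives (7) for the full system, with error $O(h^{N-C})$. Undoing the gauge preserves this description.

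**Step 3: intervals without upper crossings.** On such a closed interval $I$, the eigenvalue $\lambda_{\max}$ is simple with a uniform gap. Block-diagonalise $\mathcal A_0$ into $\lambda_{\max}$ and a $2\times2$ block. Because the two spectra are disjoint, successive gauges $I+h^k\mathsf Z$ remove the off-diagonal blocks up to $O(h^{N+1})$.

The scalar block contributes $e^{S_I/h}$ times a holomorphic factor with a nonzero limit. The other block is exponentially smaller over $I$. To see this, subtract $\lambda_{\max}$ from it. Its leading matrix is then uniformly stable, and Lyapunov's equation supplies a smooth quadratic Lyapunov function. Duhamel's formula again gives (7), now with $\omega_I=1$ and error $O(h^N)$.

**Step 4: multiplication.** Divide the circle into finitely many intervals of these two kinds and multiply the matrices (7). At each junction, $\ell_{I_{\rm next}}\xi_I$ is bounded away from zero, since its limit pairs left and right eigenvectors of a simple eigenvalue. Set
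$$\Omega=\exp\Big(h^{-1}\int_0^1\lambda_{\max}\,dx\Big)\prod_I\ell_{I_{\rm next}}\xi_I\prod_{\text{upper crossings}}h^{-a}.$$
Using (6) and taking $N$ large gives (4). ∎

The function $Y(-x)$ solves a system of the form (2) with monodromy matrix $M^{-1}$. This substitution exchanges upper and lower crossings and preserves their indices. Thus $\operatorname{tr}M^{-1}$ has an expansion of the form (4) over the lower crossings, with $h\log|\Omega|\to-\int_0^1\lambda_{\min}\,dx$.

### 4.3 Matching

**Proposition 8.** *Assume (H), and suppose that $\operatorname{tr}M=\operatorname{tr}M^{-1}$ for all $\zeta,h>0$.*

*(i) If there are no crossings, then $\int_0^1(\lambda_{\max}+\lambda_{\min})\,dx=0$.*

*(ii) Suppose there is a crossing, and that every crossing has $\nu_0=\gamma\zeta$ for some $\gamma\ne0$. Then there are an upper crossing, a lower crossing and $\kappa\in\mathbb Q\setminus\{0\}$ such that their indices satisfy*
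$$\nu_k=\kappa\tilde\nu_k\qquad(k=0,1,2).$$

*Proof.* For (i), compare the exponential growth rates of the two traces.

For (ii), the traces are entire in $\zeta$, so they agree for complex $\zeta$. By symmetry we may assume there is an upper crossing. Let $K$ be three times the total number of crossings.

As $h\to0$, the bracket in (4) converges to $\prod1/\Gamma(\epsilon\gamma\zeta+\frac{1+\epsilon}2)$. This entire function is not identically zero and has infinitely many zeros $\zeta_*\ne0$. For each of them, Hurwitz's theorem gives zeros $\zeta_h\to\zeta_*$ of $\operatorname{tr}M$. They are also zeros of $\operatorname{tr}M^{-1}$.

Both Gamma products are therefore $O(h^K)$ at $\zeta_h$. In particular, the lower product is not empty. Along a sequence $h\to0$, one fixed factor of each product is $O(h^3)$. The zeros of $1/\Gamma$ are simple and lie at integers, so the corresponding truncated indices satisfy
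$$\nu(\zeta_h,h)=\gamma\zeta_*+O(h^3),\qquad\tilde\nu(\zeta_h,h)=\tilde\gamma\zeta_*+O(h^3),\qquad\gamma\zeta_*,\ \tilde\gamma\zeta_*\in\mathbb Z.$$

Some pair of crossings occurs for infinitely many $\zeta_*$. For this pair, $\kappa=\gamma/\tilde\gamma$ is rational. The polynomials $P_k=\nu_k-\kappa\tilde\nu_k$ satisfy $P_0=0$ and
$$hP_1(\zeta_h)+h^2P_2(\zeta_h)=O(h^3).$$
So $P_1$ vanishes at infinitely many points $\zeta_*$, and $P_1=0$. The same argument then gives $P_2=0$. ∎

## 5. Proof of Theorem 1

Lemma 5 gives (c)⇒(b), and $v=\mathcal H'(0)$ gives (b)⇒(a).

Assume (a), and assume that (E) fails. By analyticity $v\equiv0$. So $\operatorname{tr}M=\operatorname{tr}M^{-1}$ for (1) with
$$R_1=Ae^{\theta_1\varphi_1},\qquad R_2=Be^{\theta_2\varphi_2},$$
for all $h,A,B>0$ and all real $\theta_1,\theta_2$. Put
$$\delta=b_1-b_2,\qquad q=b_1\delta,\qquad\eta=\delta^2,\qquad D=q-R_2.$$
We have $b_1(b_1-b_2)+b_2(b_2-b_1)=\delta^2\not\equiv0$. After exchanging the states if necessary, we may therefore assume $\max q>0$. Also $q$ has a zero, because $\delta$ has mean zero.

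Substitute
$$y=\big(1+u,\ u,\ hu'+\delta u(1+u)\big),\qquad\sigma=b_1+\delta u$$
into $hy'+\sigma y=\mathcal Ay$, with $\mathcal A$ the matrix in (1). The first two rows hold identically, and the third becomes
$$(h\partial_x+b_1+\delta u)\big(hu'+\delta u(1+u)\big)=R_1(1+u)+R_2u.\tag{8}$$
At $h=0$, this says that $b_1+\delta u$ is an eigenvalue of $\mathcal A$ whenever
$$R_1=u\Big(q+\eta u-\frac{R_2}{1+u}\Big).\tag{9}$$

When $A=0$, the eigenvalues are $b_1$ and the roots $\lambda_-<0<\lambda_+$ of $\lambda(\lambda-b_2)=R_2$. They satisfy
$$(b_1-\lambda_+)(b_1-\lambda_-)=D.\tag{10}$$

### 5.1 A global identity

**Lemma 9.** *For every continuous $F:\mathbb R^4\to\mathbb R$,*
$$\int_0^1\delta\,F(q,\eta,\varphi_1,\varphi_2)\,dx=0.$$

*Proof.* Fix $A,B>0$. In the coordinate order $1,3,2$, the matrix in (1) is tridiagonal with positive off-diagonal entries. Its eigenvalues are therefore real and simple, and their sum has mean zero. Proposition 8(i), with $\mathcal A_1=0$, shows that the middle eigenvalue has mean zero.

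Take $B$ large and then $A$ small. By (10), the middle eigenvalue is $b_1+\delta u$, where $u$ is the small root of (9). Hence $\int_0^1\delta u\,dx=0$. Lagrange inversion gives
$$u=\sum_{m\ge1}\frac{R_1^m}m\,[s^{m-1}]\Big(q+\eta s-\frac{R_2}{1+s}\Big)^{-m},$$
where $[s^j]$ extracts a Taylor coefficient. The coefficient of $A^mB^{-m-d}$ in $\int\delta u=0$ yields
$$\int_0^1\delta\,e^{m\theta_1\varphi_1-(m+d)\theta_2\varphi_2}\,[s^{m-1}]\big\{(1+s)^{m+d}(q+\eta s)^d\big\}\,dx=0.$$

For $1\le m\le d+1$, the extracted coefficient is homogeneous of degree $d$ in $(q,\eta)$ and has degree exactly $m-1$ in $\eta$. These coefficients therefore span all polynomials in $(q,\eta)$. Differentiating in $\theta_1,\theta_2$ at zero proves the lemma for polynomial $F$. The Weierstrass theorem gives the general case. ∎

### 5.2 Two branches with proportional indices

Choose an open interval $Z$ whose closure consists of regular values of $q$ in $(0,\max q)$. Let $(B,\theta_1,\theta_2)$ range over the product of $Z$ and a small square around $0$. The zeros of $D$ are then simple and are given by finitely many analytic functions of $(B,\theta_2)$. We call these functions *branches*. There is at least one.

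Set $A=h\zeta$. Then (1) has the form (2). By (10), its crossings are the zeros of $D$, and they are transversal. At a crossing $q>0$, so $\delta\ne0$ and $\mathcal A_0-b_1$ has rank two. Thus (H) holds. A branch is upper if $\delta>0$ on it, and lower if $\delta<0$. We mark the eigenvalue $\lambda=b_1$.

Equation (8) has a unique formal solution
$$u=\sum_{m\ge1,\ k\ge0}u_{mk}A^mh^k,$$
found recursively by division by $D$. On a given branch put $N_{mk}=\operatorname{Res}\,\delta u_{mk}\,dx$. These residues are analytic in $(B,\theta_1,\theta_2)$, and the index is
$$\nu=\sum N_{mk}\zeta^mh^{m+k-1},\qquad N_{10}=\delta e^{\theta_1\varphi_1}/D'\ne0.$$

Apply Proposition 8(ii) at each $(B,\theta_1,\theta_2)$. There are only countably many choices of an upper branch, a lower branch and $\kappa$. One choice therefore occurs on a set of positive measure. Denote quantities on its lower branch by a tilde. By analyticity,
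$$N_{mk}=\kappa\tilde N_{mk}\qquad(m+k\le3)\tag{11}$$
throughout the parameter box.

### 5.3 Recovering the coefficients

At $\theta_2=0$, each branch sweeps out an arc on which $z=q(x)\in Z$ is a coordinate. Regard $\eta$, $\varphi_1$, $\varphi_2$ and
$$g=\delta/q'$$
as functions of $z$, and write $\partial=d/dz$. Then
$$\operatorname{Res}\frac{F\delta\,dx}{(q-B)^{j+1}}=\frac1{j!}\,\partial^j(Fg)\Big|_{z=B}.$$

We have $Au_{10}=R_1/D$. For $\theta_1=\theta_2=0$, equation (9) reads $A=Du+(\eta+B)u^2-Bu^3+O(u^4)$, so
$$u_{20}=-\frac{\eta+B}{D^3},\qquad u_{30}=\frac{2(\eta+B)^2}{D^5}+\frac B{D^4}.$$
Taking residues and writing $z$ for $B$ gives
$$\begin{aligned}
N_{10}&=g\,e^{\theta_1\varphi_1}&&(\theta_2=0),\\
N_{10}&=g+\theta_2\,z\partial(\varphi_2g)+\tfrac12\theta_2^2\,(z\partial)^2(\varphi_2^2g)+O(\theta_2^3)&&(\theta_1=0),\\
N_{20}&=-\tfrac12\big(\partial^2(\eta g)+z\partial^2g\big)&&(\theta_1=\theta_2=0),\\
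N_{30}&=\tfrac1{12}\big(\partial^4(\eta^2g)+2z\partial^4(\eta g)+z^2\partial^4g\big)+\tfrac z6\partial^3g&&(\theta_1=\theta_2=0).
\end{aligned}$$

The first line and (11) give $g=\kappa\tilde g$ and $\varphi_1=\tilde\varphi_1$. For $f\in\{\eta,\varphi_2\}$, put
$$d_1=(f-\tilde f)g,\qquad d_2=(f^2-\tilde f^2)g.$$
The remaining lines give
$$\partial^2d_1=\partial^4d_2=0\quad\text{if }f=\eta,\qquad\qquad\partial d_1=(z\partial)^2d_2=0\quad\text{if }f=\varphi_2.$$
In both cases $d_1$ is a polynomial, and $d_2$ is a polynomial plus $c_0\log z$ for a constant $c_0$.

The definitions imply $g(2fd_1-d_2)=d_1^2$. On the upper arc this reads
$$\delta\,\big(2f\,d_1(q)-d_2(q)\big)=d_1(q)^2\,q'.\tag{12}$$
Continue (12) analytically in $x$ up to the first zero of $q$. If $c_0\neq0$, then $\log q$ would extend meromorphically across that zero, which is impossible. Hence $d_2$ is a polynomial, and (12) holds on the whole circle.

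We claim that some upper branch and some lower branch satisfy
$$\eta=\tilde\eta,\qquad\varphi_1=\tilde\varphi_1,\qquad\varphi_2=\tilde\varphi_2,\qquad g=\kappa\tilde g,\tag{13}$$
where either the branches and $\kappa$ are those of (11), or $\kappa=1$.

If $d_1\equiv0$ for both choices of $f$, the branches of (11) work.

Otherwise, fix $f$ with $d_1\not\equiv0$. By (12), on *every* branch we have $g=d_1^2/(2fd_1-d_2)$ away from the zeros of $d_1$. So two branches with the same $f$ have the same $g$.

It remains to find a lower branch with the same functions $(\eta,\varphi_1,\varphi_2)$ as our upper branch. Suppose there is none. By analyticity, there is $z_0\in Z$ at which the upper triple differs from all the lower triples. Take a bump function $F\ge0$ concentrated near the corresponding point $(z_0,\eta,\varphi_1,\varphi_2)$. Then $\int\delta F>0$, contradicting Lemma 9. This proves the claim, with $\kappa=1$.

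### 5.4 The isometry

Let $x(z)$ and $\tilde x(z)$ be the branches in (13), lifted to $\mathbb R$. Since $\delta>0>\tilde\delta$ and $\eta=\tilde\eta$, we have $\tilde\delta=-\delta$. From $b_1=z/\delta$ and $b_2=b_1-\delta$ we get $\tilde b_i=-b_i$. Moreover,
$$\frac{d\tilde x}{dx}=\frac{\tilde g/\tilde\delta}{g/\delta}=-\frac1\kappa.$$
So for some $c$,
$$b_i(c-x/\kappa)=-b_i(x),\qquad\varphi_i(c-x/\kappa)=\varphi_i(x).$$
These identities hold on an interval, and hence on $\mathbb R$. The periodic function $\delta$ is not constant, so differentiating and comparing $\sup|\delta'|$ gives $\kappa=\pm1$.

If $\kappa=1$, we have the reflection case of (c). If $\kappa=-1$, then (G) holds, and it remains to show that $\varphi_1$ and $\varphi_2$ are constant.

### 5.5 The rates in the glide case

Let $\kappa=-1$, so that our branches satisfy (11). The coefficient of $Ah$ in (8) gives $Du_{11}=-(\delta u_{10})'-b_1u_{10}'$. Hence
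$$A\,\delta u_{11}=-\frac\delta D\Big(\frac{\delta R_1}D\Big)'-\Big(1+\frac{R_2}D\Big)\Big(\frac{R_1}D\Big)'.$$
Derivatives have no residue, so integration by parts gives
$$AN_{11}=-\frac12\operatorname{Res}\frac{(\eta+R_2)R_1'-R_1R_2'}{D^2}\,dx.\tag{14}$$
Translation by $c$ preserves $q,\eta,R_1,R_2$ and maps the upper branch to the lower one. So (14) gives $N_{11}=\tilde N_{11}$, while (11) gives $N_{11}=-\tilde N_{11}$. Therefore $N_{11}\equiv0$.

Set $\theta_2=0$ in (14). For all small $\theta_1\ne0$ we obtain
$$\partial\eta\,\partial\varphi_1+(\eta+z)\big(\partial^2\varphi_1+\theta_1(\partial\varphi_1)^2\big)=0.$$
Since $\eta+z>0$, this forces $\partial\varphi_1=0$.

Now set $\theta_1=0$ and expand (14) in $\theta_2$:
$$\partial^2\varphi_2+\theta_2\big(\partial(\varphi_2\partial\varphi_2)+z\,\partial^2(\varphi_2\partial\varphi_2)\big)+O(\theta_2^2)=0.$$
The constant term shows that $\varphi_2$ is affine in $z$. The coefficient of $\theta_2$ then equals $(\partial\varphi_2)^2$, so $\partial\varphi_2=0$.

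By analyticity, $\varphi_1$ and $\varphi_2$ are constant on the circle. Theorem 1 is proved. ∎

## 6. Proof of Theorem 2

By Lemma 5 it suffices to prove (a)⇒(c). The last assertion then follows from analyticity, since $v$ is nonzero at some parameter with $\theta=0$. Assume (a), and assume that (E) fails.

**Reduction to two states.** Delete an edge from a spanning tree. This splits the states into two connected sets $C,C'$. Let $p,p'$ be positive probability vectors on these sets, and put
$$b_p=\sum_{i\in C}p_ib_i,\qquad b_{p'}=\sum_{i\in C'}p'_ib_i.$$
Given $k_1,k_2>0$, let $\pi_i=p_i/k_1$ on $C$ and $\pi_i=p'_i/k_2$ on $C'$. Choose symmetric positive weights $c_{ij}$ on the edges, equal to $\Lambda$ inside $C$ and inside $C'$. On the edges between the two sets, use fixed weights with sum $1$. The rates $r_{ij}=c_{ij}/\pi_i$ are reversible, so the velocity is zero.

Let $\Lambda\to\infty$, and let $(\mu_i)$ be a weak limit point of the invariant measures. Dividing the stationarity equation by $\Lambda$ shows that $\mu_i=p_i\mu_C$ on $C$ and $\mu_i=p'_i\mu_{C'}$ on $C'$, for some measures $\mu_C,\mu_{C'}$ on the circle.

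Next test the stationarity equation against functions that depend on the state only through its set. In the limit, $(\mu_C,\mu_{C'})$ is the invariant measure of the two-state motor with forces $b_p,b_{p'}$ and rates $k_1,k_2$. Its velocity is $\sum_i\int b_i\,d\mu_i=0$. As $T,k_1,k_2$ are arbitrary, Theorem 1 gives, for all $p,p'$:
$$b_p=b_{p'},\quad\text{or some isometry reverses both }b_p\text{ and }b_{p'}.\tag{15}$$

**A common isometry.** If only one force is nonzero, (15) proves (c). Otherwise, choose the deleted edge so that both $C$ and $C'$ contain a state with nonzero force. We use two facts:

* A nonzero continuous function on the circle is reversed by only finitely many isometries.
* An open simplex is not covered by finitely many proper affine subspaces.

Call $p'$ *good* if $b_{p'}\ne0$ and $b_{p'}\ne b_i$ for some $i\in C$. The vectors that are not good lie in the union of two proper affine subspaces.

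Fix a good $p'$. By (15), the simplex of vectors $p$ is covered by the proper affine subspace $\{b_p=b_{p'}\}$ and the finitely many affine subspaces $\{b_p\circ\tau=-b_p\}$, where $\tau$ reverses $b_{p'}$. So some $\tau$ reverses $b_{p'}$ and every $b_i$ with $i\in C$.

Since $C$ contains a nonzero force, these $\tau$ lie in a finite set that does not depend on $p'$. Apply the same covering argument to the simplex of vectors $p'$. It gives one $\tau$ that reverses all the forces. ∎

## 7. Proof of Theorem 3

The first assertion is in Lemma 5. For the second, suppose that $v$ vanishes on a set of positive measure, and hence identically. We may assume $b=-\psi'\not\equiv0$.

Let $\alpha$ range over an open subinterval of $(0,\max|b|)$ on which neither $\alpha$ nor $-\alpha$ is a critical value of $b$. With $\zeta=k$ we have $R_1=R_2=h\zeta$, so (1) has the form (2). The eigenvalues of $\mathcal A_0$ are $b+\alpha$, $b-\alpha$ and $0$.

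The upper crossings are the points where $b=-\alpha$, and the lower crossings are those where $b=\alpha$. There is at least one crossing. Each is transversal, and $\mathcal A_0$ has rank two there, so (H) holds.

At an upper crossing, mark $b_1=b+\alpha$. Equation (8) gives $\delta u=h\zeta/b_1+O(h^2)$, so $\nu_0=\zeta/b'$. Exchanging the states gives the same formula at a lower crossing.

Proposition 8(ii) now gives points $x,\tilde x$ and a rational $\kappa\neq0$ with
$$b(x)=-\alpha,\qquad b(\tilde x)=\alpha,\qquad b'(\tilde x)=\kappa\,b'(x).$$
One value of $\kappa$ and one pair of analytic branches $x(\alpha),\tilde x(\alpha)$ occur for uncountably many $\alpha$. For this choice the identities hold on the whole interval.

Thus $d\tilde x/dx=-1/\kappa$, and by analyticity $b(c-x/\kappa)=-b(x)$ on $\mathbb R$ for some $c$. Comparing $\sup|b'|$ gives $\kappa=\pm1$. These two cases are (R) and (G). ∎
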